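# A short proof of the Prymak–Usoltseva estimate for Christoffel functions on piecewise smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prymak and Usoltseva determined, up to constant factors, the Christoffel function of a planar domain with piecewise $C^2$ boundary and corner angles in $(0,\pi)$. We give a short elementary proof. Two quadratic shears, which differ only in a sign, reduce the lower and the upper bound to the case of a square. One argument covers interior points, smooth boundary points and corners.

## 1. Introduction

Let $\mathcal P_n$ be the space of real polynomials of total degree at most $n$. The Christoffel function of a compact set $D$ with non-empty interior is

$$
\lambda_n(D,x)=\min\Big\{\int_D P^2 : P\in\mathcal P_n,\ P(x)=1\Big\}=\Big(\sum_j p_j(x)^2\Big)^{-1},
$$

where $\{p_j\}$ is any orthonormal basis of $\mathcal P_n$ in $L^2(D)$. We write $d(x,E)$ for the distance from $x$ to $E$, and put

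$$
\rho_n(u)=n^{-2}+n^{-1}\sqrt u,\qquad u\ge 0,\ n\ge1 .
$$

The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the degree and of the point of evaluation. We write $A\approx B$ if $A\lesssim B\lesssim A$.

Let $D\subset\mathbb R^2$ be a compact domain with piecewise $C^2$ boundary. This means that $\partial D$ is a union of finitely many regular $C^2$ curves $\Gamma_i$, and that near each of its points $z$ it is a simple arc, formed by two $C^2$ arcs issuing from $z$, with $D$ on one side. The finitely many points $v_j$ at which the interior angle between these two arcs differs from $\pi$ are the *corners*. For each corner, fix two such compact arcs $\Gamma_j^\pm\subset\partial D$ with $\Gamma_j^+\cap\Gamma_j^-=\{v_j\}$. The domain may be non-convex or disconnected and may have holes. The curvature may jump where two pieces join at angle $\pi$.

**Theorem** (Prymak–Usoltseva [8]). *Suppose that all corners of $D$ have interior angles in $(0,\pi)$. Then, for all $n\ge1$ and $x\in D$,*

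$$
\lambda_n(D,x)\approx\min\Big(\min_i n^{-1}\rho_n\big(d(x,\Gamma_i)\big),\ \min_j\rho_n\big(d(x,\Gamma_j^-)\big)\,\rho_n\big(d(x,\Gamma_j^+)\big)\Big). \tag{1}
$$

*The constants depend only on $D$ and the chosen arcs.*

### Previous work

The method of comparing $D$ with model domains goes back to Kroó [4] and was developed by Ditzian and Prymak [2]. The only earlier proof of the Theorem that I know is the original one, and it uses four models: a disc, an intersection of two discs, an annulus, and an intersection of two annuli.

Its lower bound at a corner requires sup-norm control of the extremal polynomial and Videnskii's inequality along two families of circular arcs. Its upper bound requires integral estimates for products of needle polynomials on annuli. A rolling-disc theorem and a quantitative analysis of the positions of the discs are needed to fit the models to $D$.

Prymak [7] later treated all planar convex domains by means of inscribed ellipses and circumscribed parallelograms. That argument relies on convexity and does not give the Theorem. For applications of such estimates to sampling, see Dolbeault and Cohen [3].

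### What is new

The contribution of this paper is the proof. Near any of its points, $D$ is the region above two graphs with different slopes. Replace both graphs by tangent parabolas *with the same leading coefficient*. A single shear

$$
(s,t)\mapsto\big(s,\ t\pm K(s-\sigma)^2\big)
$$

then straightens both parabolas at once. It preserves area, and composition with it or with its inverse at most doubles degrees. One sign gives the lower bound and the other gives the upper bound.

The square is therefore the only model domain, and none of the tools from [8] listed above is needed. Beyond calculus, we use only classical facts about the Legendre polynomials in one variable.

Two ideas are borrowed. Parabolas touching the boundary were used by Dai and Prymak [1] to prove Bernstein inequalities on $C^2$ domains. Localizing a Christoffel function by an exponentially decaying polynomial factor is a standard device; see, for example, [5, 10].

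## 2. The square

Let $L_k$ be the Legendre polynomials, so that $\varphi_k(u)=\sqrt{2k+1}\,L_k(2u-1)$ are orthonormal on $[0,1]$. We use the classical estimate

$$
\kappa_n(u):=\sum_{k=0}^n\varphi_k(u)^2\approx\frac1{\rho_n(u)},\qquad 0\le u\le \tfrac12,\ n\ge1. \tag{2}
$$

See [6, §6.3]; a short proof is recalled in the Appendix. Let $S=[0,1]^2$.

**Lemma.** *For $a\in[0,\frac12]^2$ and $n\ge 1$ we have $\lambda_n(S,a)\approx\rho_n(a_1)\rho_n(a_2)$. The minimizing polynomial $p$ satisfies $|p|\le C_R^{\,n}$ on $[-R,R]^2$, where $C_R$ depends only on $R$.*

*Proof.* The products $\varphi_j(u_1)\varphi_k(u_2)$ with $j+k\le n$ form an orthonormal basis of $\mathcal P_n$ in $L^2(S)$. Hence

$$
\kappa_{\lfloor n/2\rfloor}(a_1)\,\kappa_{\lfloor n/2\rfloor}(a_2)\le\lambda_n(S,a)^{-1}\le\kappa_n(a_1)\,\kappa_n(a_2),
$$

and the first claim follows from (2) and $\kappa_0=1$.

Comparison with the constant $1$ gives $\int_Sp^2\le1$, so the coefficients of $p$ in this basis have modulus at most $1$. The recurrence $(k+1)L_{k+1}(w)=(2k+1)wL_k(w)-kL_{k-1}(w)$ gives $|L_k(w)|\le(1+2|w|)^k$. Thus $|p|\le(n+1)^2(2n+1)(4R+3)^n$ on $[-R,R]^2$. ∎

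## 3. The region above two graphs

**Proposition.** *Let $f_1,f_2$ have Lipschitz derivatives near $0\in\mathbb R$, with $f_1'(0)\ne f_2'(0)$ and $-\frac12<f_i(0)\le0$. Put $g_i(s,t)=t-f_i(s)$. Suppose that a compact set $D\subset\mathbb R^2$ coincides with $\{g_1\ge0,\ g_2\ge0\}$ in a neighbourhood of the origin. Then there is $r>0$ such that*

$$
\lambda_n(D,x)\approx\rho_n(g_1(x))\,\rho_n(g_2(x))\qquad\text{for } n\ge1,\ x\in D,\ |x|\le r .
$$

*Proof.* Let $K$ be a Lipschitz constant for $f_1'$ and $f_2'$, and let $G=(g_1,g_2)$. Given $x=(\sigma,\tau)$, let $\ell_i(s)=f_i(\sigma)+f_i'(\sigma)(s-\sigma)$ be the tangent line to $f_i$ at $\sigma$. Define two maps $T^\pm=(T_1^\pm,T_2^\pm)$ of the plane by

$$
T_i^\pm(s,t)=t-\ell_i(s)\pm K(s-\sigma)^2 .
$$

Their Jacobians are constant, with modulus $J=|f_1'(\sigma)-f_2'(\sigma)|$.

Fix $r>0$ so small that the description of $D$ is valid in the disc $|y|\le2r$ and that, whenever $|x|,|y|\le 2r$, we have $J\approx1$ and

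$$
T_i^-(y)\le g_i(y)\le T_i^+(y)\le\tfrac12,\qquad i=1,2. \tag{3}
$$

The first two inequalities follow from Taylor's formula. The last holds for small $r$ because $T_i^+(y)\to-f_i(0)<\frac12$ as $x,y\to0$.

The equation $T^\pm(s,t)=u$ is equivalent to

$$
\ell_2(s)-\ell_1(s)=u_1-u_2,\qquad t=u_1+\ell_1(s)\mp K(s-\sigma)^2 .
$$

The first of these determines $s$ as an affine function of $u$. So $T^\pm$ are bijections of the plane, and they and their inverses are polynomial maps of degree at most $2$, with coefficients bounded uniformly in $x$.

Now let $x\in D$ with $|x|\le r$, and put $a=G(x)=T^\pm(x)$. By (3), $a\in[0,\frac12]^2$. Let $U$ be the closed disc with centre $x$ and radius $r$.

*Lower bound.* The map $\Phi=(T^-)^{-1}$ sends $a$ to $x$ and is Lipschitz on $S$, uniformly in $x$. Hence there is $\varepsilon\in(0,1)$, independent of $x$, such that the square

$$
S'=a+\varepsilon(S-a)\subset S
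$$

satisfies $\Phi(S')\subset U$. For $u\in S'$, (3) gives $g_i(\Phi(u))\ge u_i\ge0$. Therefore $\Phi(S')\subset D$.

If $P\in\mathcal P_n$ and $P(x)=1$, then $P\circ\Phi\in\mathcal P_{2n}$ takes the value $1$ at $a$. By scaling and the Lemma,

$$
\int_DP^2\ \ge\ \frac1J\int_{S'}(P\circ\Phi)^2\ \ge\ \frac{\lambda_{2n}(S',a)}J\ =\ \frac{\varepsilon^2}J\,\lambda_{2n}(S,a)\ \gtrsim\ \rho_n(a_1)\rho_n(a_2).
$$

*Upper bound.* Let $m\ge1$, and let $p\in\mathcal P_m$ be the minimizer for $\lambda_m(S,a)$. The sets $T^+(D)$ are bounded uniformly in $x$. By the Lemma, $|p\circ T^+|\le C^m$ on $D$, with $C$ independent of $m$ and $x$. Let $\Delta=\operatorname{diam}D$, fix an integer $b\ge1$ with $Ce^{-br^2/\Delta^2}\le\frac12$, and set

$$
P(y)=p\big(T^+(y)\big)\Big(1-\frac{|y-x|^2}{\Delta^2}\Big)^{bm}.
$$

Then $P(x)=1$ and $\deg P\le(2b+2)m$.

On $D\setminus U$ we have $|P|\le2^{-m}$. On $D\cap U$ we have $|P|\le|p\circ T^+|$, and $T^+(D\cap U)\subset S$ by (3). Consequently

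$$
\int_DP^2\ \le\ \frac1J\int_Sp^2+4^{-m}\operatorname{area}(D)\ \lesssim\ \rho_m(a_1)\rho_m(a_2),
$$

by the Lemma and because $4^{-m}\lesssim m^{-4}\le\rho_m(a_1)\rho_m(a_2)$.

For $n\ge2b+2$, take $m=\lfloor n/(2b+2)\rfloor$. Then $P\in\mathcal P_n$ and $\rho_m\approx\rho_n$, which gives the upper bound. For $n<2b+2$, the constant $1$ gives $\lambda_n(D,x)\le\operatorname{area}(D)\lesssim n^{-4}\le\rho_n(a_1)\rho_n(a_2)$. ∎

## 4. Proof of the Theorem

By compactness, it suffices to prove (1), uniformly in $n$, for $x\in D$ in some neighbourhood of each fixed $z\in D$. The constants may depend on $z$. Throughout this section, $x\in D$ is sufficiently close to $z$.

### Step 1. The right side of (1) near $z$

The right side of (1) is the minimum of the quantities

$$
E=n^{-1}\rho_n(d(x,\partial D))\qquad\text{and}\qquad E_j=\rho_n(d(x,\Gamma_j^-))\,\rho_n(d(x,\Gamma_j^+)).
$$

If $v_j\ne z$, then one of the arcs $\Gamma_j^\pm$ misses $z$. The corresponding factor of $E_j$ is $\approx n^{-1}$, and the other factor is at least $\rho_n(d(x,\partial D))$. So $E_j\gtrsim E$.

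If $v_j=z$, then one factor of $E_j$ equals $\rho_n(d(x,\partial D))$ and the other is $\lesssim n^{-1}$. So $E_j\lesssim E$.

We therefore have to show that

$$
\lambda_n(D,x)\approx E\ \text{ if $z$ is not a corner},\qquad \lambda_n(D,x)\approx E_j\ \text{ if } z=v_j. \tag{4}
$$

### Step 2. Coordinates

Take Cartesian coordinates $(s,t)$ with origin $z$. If $z\in\partial D$, let $\alpha\in(0,\pi]$ be the interior angle at $z$, and let the positive $t$-axis bisect it. The two arcs issuing from $z$ have the non-vertical tangent vectors $(\pm\sin\frac\alpha2,\cos\frac\alpha2)$. Hence, near $z$,

$$
D=\{t\ge f(s)\},
$$

where $f(0)=0$, the function $f$ is $C^2$ on each of two intervals $[-\eta,0]$ and $[0,\eta]$, and $f'(0\pm)=\pm c$ with $c=\cot\frac\alpha2\ge0$.

We shall use the following observation. If $\Gamma\ni z$ is compact, and $g$ is Lipschitz near $z$ and vanishes on $\Gamma$ near $z$, then

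$$
|g(x)|\lesssim d(x,\Gamma). \tag{5}
$$

Indeed, a point $y\in\Gamma$ nearest to $x$ satisfies $|y|\le2|x|$, so $|g(x)|=|g(x)-g(y)|\lesssim|x-y|$.

### Step 3. The choice of $f_1$ and $f_2$

*Interior point.* Take $f_1(s)=-\frac14$ and $f_2(s)=s-\frac14$. Then $g_1(x)$, $g_2(x)$ and $d(x,\partial D)$ are all $\approx1$. The Proposition gives $\lambda_n(D,x)\approx n^{-2}\approx E$.

*Boundary point with $\alpha=\pi$.* Here $c=0$, so $f'$ is Lipschitz. Take $f_1=f$ and $f_2(s)=s-\frac14$. Then $g_2(x)\approx1$. Since $g_1(x)$ is the length of a vertical segment from $x$ to $\partial D$, we have $d(x,\partial D)\le g_1(x)$. With (5), this gives $g_1(x)\approx d(x,\partial D)$. The Proposition yields $\lambda_n(D,x)\approx E$.

*Corner $z=v_j$.* Here $c>0$, so $f\ge0$ near $0$. Continue each half of the graph along its tangent:

$$
f_1(s)=\begin{cases}f(s),&s\ge0,\\ cs,&s<0,\end{cases}\qquad
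f_2(s)=\begin{cases}-cs,&s>0,\\ f(s),&s\le0.\end{cases}
$$

These functions have Lipschitz derivatives, $f_1'(0)=c\ne-c=f_2'(0)$, and $\max(f_1,f_2)=f$ near $0$. So the Proposition applies.

Since $E_j$ is symmetric in the two arcs, we may assume that near $z$ the arc $\Gamma_j^+$ is the right half of the graph. Write $x=(\sigma,\tau)$, and note that $\tau\ge0$.

- If $\sigma\ge0$, the vertical segment gives $d(x,\Gamma_j^+)\le g_1(x)$.
- If $\sigma<0$, then $d(x,\Gamma_j^+)\le|x|\lesssim\tau+c|\sigma|=g_1(x)$.

With (5), this gives $g_1(x)\approx d(x,\Gamma_j^+)$. In the same way, $g_2(x)\approx d(x,\Gamma_j^-)$. The Proposition yields $\lambda_n(D,x)\approx E_j$.

This proves (4), and hence the Theorem. ∎

## Appendix. The classical estimate (2)

We recall the standard argument for completeness. Write $2u-1=\cos\theta$ with $\theta\in[0,\pi]$. Then $\sin\theta\approx\sqrt u$ for $0\le u\le\frac12$.

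The textbook inequalities $|L_k(\cos\theta)|\le1$ and $k\sin\theta\,L_k(\cos\theta)^2\le2/\pi$ (see [9, §7.21 and Theorem 7.3.3]) give

$$
\kappa_n(u)\lesssim\min(n^2,\ n/\sin\theta)\approx1/\rho_n(u).
$$

For the reverse inequality, let $F(\psi)=\big(\frac{\sin(n\psi/2)}{n\sin(\psi/2)}\big)^2$ be the Fejér kernel, normalized by $F(0)=1$. The formula $q(\cos\psi)=F(\psi-\theta)+F(\psi+\theta)$ defines a polynomial $q$ of degree less than $n$. It satisfies $q(\cos\theta)\ge1$, and $0\le q(\cos\psi)\lesssim(1+n|\psi-\theta|)^{-2}$ for $\psi\in[0,\pi]$. Since $\sin\psi\le\sin\theta+|\psi-\theta|$, the extremal property of the Christoffel function gives

$$
\frac1{\kappa_n(u)}\le\frac12\int_0^\pi q(\cos\psi)^2\sin\psi\,d\psi\lesssim\int_0^\infty\frac{\sin\theta+h}{(1+nh)^4}\,dh\lesssim\frac{\sin\theta}n+\frac1{n^2}\approx\rho_n(u).
$$
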